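# The mean-field Feynman–Kac theorem without the Crandall–Ishii lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckdahn, Li and Peng proved that a Markovian mean-field backward SDE represents the unique viscosity solution of polynomial growth of a degenerate nonlocal PDE. We give a short proof of the full theorem, including the comparison principle. Beyond Itô calculus, it uses only the existence theorems and basic estimates for ordinary Lipschitz SDEs and BSDEs. No result on viscosity solutions is quoted. In particular, a Gaussian average replaces the Crandall–Ishii lemma and the theorems of Alexandrov and Jensen behind it.

## 1. The theorem

Fix $T>0$, $x_0\in\mathbb R^n$, and a $d$-dimensional Brownian motion $B$ with its augmented filtration $(\mathcal F_t)$. Let $\mathcal S^2$ be the space of continuous adapted processes with $E\sup_s|\cdot|^2<\infty$, and $\mathcal H^2$ the space of progressive processes with $E\int|\cdot|^2ds<\infty$. Put $Q=[0,T]\times\mathbb R^n$, and let $C_p$ be the space of continuous functions on $Q$ of polynomial growth. Matrices carry the Frobenius norm.

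Let
$$b(t,x',x)\in\mathbb R^n,\quad \sigma(t,x',x)\in\mathbb R^{n\times d},\quad f(t,x',x,y',y,z)\in\mathbb R,\quad \Phi(x',x)\in\mathbb R$$
be deterministic, continuous, and $K$-Lipschitz in each variable other than $t$, for some $K>0$. Here $x',x\in\mathbb R^n$, $y',y\in\mathbb R$ and $z\in\mathbb R^d$. No nondegeneracy is assumed.

For $\zeta\in L^2(\mathcal F_t;\mathbb R^n)$, consider on $[t,T]$ the system
$$
\begin{aligned}
dX_s&=\bar b(s,X_s)\,ds+\bar\sigma(s,X_s)\,dB_s,& X_t&=\zeta,\\
dY_s&=-\bar f(s,X_s,Y_s,Z_s)\,ds+Z_s\cdot dB_s,& Y_T&=\bar\Phi(X_T),
\end{aligned}\tag{1}
$$
and denote its solution by $(X,Y,Z)^{t,\zeta}$. The coefficients depend on the particular solution $(\bar X,\bar Y)=(X^{0,x_0},Y^{0,x_0})$:
$$
\begin{aligned}
\bar b(s,x)&=Eb(s,\bar X_s,x),& \bar f(s,x,y,z)&=Ef(s,\bar X_s,x,\bar Y_s,y,z),\\
\bar\sigma(s,x)&=E\sigma(s,\bar X_s,x),& \bar\Phi(x)&=E\Phi(\bar X_T,x).
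\end{aligned}
$$
Write $D$ for the derivative in $x$, and set
$$
\mathcal L\varphi=\partial_t\varphi+\bar b\cdot D\varphi+\tfrac12\operatorname{tr}(\bar\sigma\bar\sigma^{\top}D^2\varphi),\qquad
F_u(t,x,z)=Ef\big(t,\bar X_t,x,u(t,\bar X_t),u(t,x),z\big).
$$
The nonlocal PDE is
$$
\mathcal Lu+F_u(t,x,\bar\sigma^{\top}Du)=0\quad(0\le t<T),\qquad u(T,\cdot)=\bar\Phi. \tag{2}
$$

We use Definition 6.1 of [BLP]. A function $u\in C_p$ is a *subsolution* if $u(T,\cdot)\le\bar\Phi$ and
$$\mathcal L\varphi+F_u(t,x,\bar\sigma^{\top}D\varphi)\ge0$$
at every $(t,x)\in[0,T)\times\mathbb R^n$ where $u-\varphi$ has a local maximum relative to $Q$. For a *supersolution*, use local minima and reverse both inequalities. A *viscosity solution* is both. The test functions $\varphi$ are $C^3$ with bounded derivatives. Since the condition is local, a cutoff shows that every smooth $\varphi$ may be used.

**Theorem.**

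**(a)** System (1) has a unique solution in $\mathcal S^2\times\mathcal S^2\times\mathcal H^2$. The function $V(t,x)=Y_t^{t,x}$ is deterministic, satisfies
$$|V(t,x)-V(s,y)|\le C\big(|x-y|+(1+|x|)|t-s|^{1/2}\big),$$
and is a viscosity solution of (2).

**(b)** Suppose $f$ is nondecreasing in $y'$. If $u\in C_p$ is a subsolution and $v\in C_p$ is a supersolution, then $u\le v$ on $Q$.

**(c)** With or without this monotonicity, $V$ is the only viscosity solution in $C_p$.

This contains the main result of [BLP], which consists of its Theorems 6.1 and 7.1 (arXiv numbering). That paper assumes in addition that $|b|+|\sigma|\le C(1+|x|)$ uniformly in $x'$, and it assumes monotonicity in $y'$ for all three parts.

## 2. Previous proofs and what is new

The nonlinear Feynman–Kac formula without mean-field terms is due to Pardoux and Peng [PP92]. Barles, Buckdahn and Pardoux [BBP] proved uniqueness in a class containing $C_p$. The mean-field theorem is due to [BLP].

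The shortest route I know from the literature is to freeze the mean-field terms and apply this local theory. It leaves the main difficulty, the second-order term in the comparison argument, inside a citation. For that step, [BLP, Lemma 7.2] refers to [BBP, Lemma 3.7], which rests on the Crandall–Ishii lemma [CI]. That lemma is in turn proved with Jensen's lemma and Alexandrov's theorem on the almost everywhere twice differentiability of convex functions; see the appendix of [CIL].

The later treatments I know keep this dependence. Li [Li, Remark 6.2] refers back to [BLP]. The semilinear comparison theorems in [BHJ, HP] use Ishii's matrix inequality. The coupling approach of [DFKN] still uses Jensen's perturbation to find points of twice differentiability.

Two approaches avoid the lemma, but in other settings. Lions' control-theoretic argument [Lio] concerns Bellman equations, whereas our $f$ need not be convex or concave in $z$. Zhou, Touzi and Zhang [ZTZ] use a notion of solution which, as they point out, is not equivalent to the standard one.

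**What is new.** For a semilinear equation, one trace of Ishii's matrix inequality suffices, and we know in advance which trace. The lemma of Section 4 obtains this trace inequality from explicit test functions, with no almost everywhere differentiation. Its statement is a consequence of the Crandall–Ishii lemma. The contribution is its elementary proof, which I have not found in the literature, and the resulting short proof of the whole theorem.

| Step | In [BLP] | Here |
|---|---|---|
| Viscosity property | Backward semigroups, BSDE comparison, two auxiliary BSDEs and a $\delta^{3/2}$ estimate | Itô's formula |
| Nonlocal term | A change of unknown, an auxiliary PDE for $u-v$, then a barrier argument | One weighted maximum |
| Second-order term | [BBP], Crandall–Ishii, Jensen, Alexandrov | A Gaussian average |

**Borrowed ideas.** Doubling of variables and sup-convolution are standard [JLS, CIL]. The reading of Ishii's inequality as a coupling appears in [PoPr, DFKN]. Testing against a smooth solution of a constant-coefficient equation is the classical way to prove mean-value inequalities. The polynomial weight in Section 5 is that of [BLP]. In Section 3, the Picard iteration is standard [Sz], the reduction to finitely valued initial data is Peng's (see [BLP, §5]), the stopping argument follows [Pa], and the exponential transform is familiar from quadratic BSDEs [Ko].

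## 3. Proof of (a)

We quote two textbook facts about equations without mean-field terms; see [PP90] and [Zh, Chapters 3–4]. In both, primes denote a second set of data of the same kind and its solution, and $t\le r\le T$. The constants do not depend on $t$ or $r$.

**(S)** Let $\mu(s,x)$ and $\nu(s,x)$ be measurable, $K$-Lipschitz in $x$, and bounded at $x=0$. The equation $dX=\mu(s,X)\,ds+\nu(s,X)\,dB$, $X_t=\zeta\in L^2(\mathcal F_t)$, has a unique solution in $\mathcal S^2$, and
$$E\sup_{t\le s\le r}|X_s-X'_s|^2\le C_{K,T}\,E\Big[|\zeta-\zeta'|^2+\int_t^r\big(|\mu-\mu'|^2+|\nu-\nu'|^2\big)(s,X'_s)\,ds\Big].$$
If $\zeta=x$ is deterministic, then $E\sup_s|X_s|^k\le C_k(1+|x|^k)$ for all $k\ge2$, and $E|X_s-x|^2\le C(1+|x|^2)(s-t)$.

**(B)** Let $g(\omega,s,y,z)$ be progressive and $K$-Lipschitz in $y$ and $z$, with $g(\cdot,0,0)\in\mathcal H^2$. The equation $dY=-g(s,Y,Z)\,ds+Z\cdot dB$, $Y_T=\eta\in L^2(\mathcal F_T)$, has a unique solution in $\mathcal S^2\times\mathcal H^2$, and
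$$E\Big[\sup_{r\le s\le T}|Y_s-Y'_s|^2+\int_r^T|Z_s-Z'_s|^2ds\Big]\le C_{K,T}\,E\Big[|\eta-\eta'|^2+\int_r^T|g-g'|^2(s,Y'_s,Z'_s)\,ds\Big].$$

**Step 1: solving (1).** For $\xi\in\mathcal S^2$, let $\Theta\xi$ solve the SDE started at $(0,x_0)$ with coefficients $Eb(s,\xi_s,\cdot)$ and $E\sigma(s,\xi_s,\cdot)$. By (S),
$$E\sup_{s\le r}|(\Theta\xi-\Theta\xi')_s|^2\le C\int_0^rE|\xi_s-\xi'_s|^2ds.$$
Hence $\Theta^k$ has squared Lipschitz constant at most $(CT)^k/k!$, and $\Theta$ has a unique fixed point $\bar X$. The same argument, with (B) and integrals over $[r,T]$, gives a unique $\bar Y$. With $\bar X$ and $\bar Y$ fixed, (S) and (B) solve (1) uniquely for every $(t,\zeta)$.

By (S), $\sup_s|\bar X_s|$ has moments of all orders. Dominated convergence then shows that $\bar b$, $\bar\sigma$ and $F_u$, for any $u\in C_p$, are continuous. Moreover, $\bar b$ and $\bar\sigma$ are $K$-Lipschitz in $x$, and $F_u$ is $K$-Lipschitz in $z$.

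**Step 2: the Markov property.** For $\zeta=x$, system (1) can be solved in the filtration of $(B_s-B_t)_{s\ge t}$. So $V(t,x)$ is deterministic. By (S) and (B),
$$\|Y_t^{t,\zeta}-Y_t^{t,\zeta'}\|_{L^2}\le C\|\zeta-\zeta'\|_{L^2},\qquad E\int_t^T\big|\bar f\big(s,(X,Y,Z)^{t,x}_s\big)\big|^2ds\le C(1+|x|^2).\tag{3}$$
In particular, $V$ is Lipschitz in $x$, uniformly in $t$.

If $\zeta$ takes finitely many values $x_j$, then $\sum_j1_{\{\zeta=x_j\}}(X,Y,Z)^{t,x_j}$ solves (1), so $Y_t^{t,\zeta}=V(t,\zeta)$. By (3) and density, this holds for every $\zeta$. Restarting (1) at time $s$ and using uniqueness gives
$$Y_s^{t,x}=V(s,X_s^{t,x})\quad\text{a.s.}\tag{4}$$
Taking expectations in (1), we obtain
$$V(t,x)=EV(s,X_s^{t,x})+E\int_t^s\bar f\big(r,(X,Y,Z)_r^{t,x}\big)\,dr.$$
By (S), (3) and Cauchy–Schwarz, $|V(t,x)-V(s,x)|\le C(1+|x|)\sqrt{s-t}$. Thus $V\in C_p$, and clearly $V(T,\cdot)=\bar\Phi$.

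By continuity, (4) holds for all $s$ simultaneously. It includes the identity $\bar Y_s=V(s,\bar X_s)$. Dropping the superscripts $t,x$, we conclude that
$$dV(s,X_s)=-F_V(s,X_s,Z_s)\,ds+Z_s\cdot dB_s.\tag{5}$$

**Step 3: the viscosity property.** Suppose the subsolution inequality (upper signs below) or the supersolution inequality (lower signs) fails at $(t,x)$ for a test function $\varphi$. We may assume $\varphi(t,x)=V(t,x)$. By continuity, there is $\varepsilon\in(0,T-t)$ such that
$$\pm(\varphi-V)\ge0,\qquad \pm\big(\mathcal L\varphi+F_V(\cdot,\bar\sigma^{\top}D\varphi)\big)\le-\varepsilon$$
on $[t,t+\varepsilon]\times\{y:|y-x|\le\varepsilon\}$. Let $\theta=(t+\varepsilon)\wedge\inf\{s\ge t:|X_s-x|\ge\varepsilon\}$, so that $\theta>t$ a.s.

Put $R_s=\pm(\varphi-V)(s,X_s)$. Then $R_t=0$ and $R\ge0$ on $[t,\theta]$. On this interval, Itô's formula and (5) give $dR=\mu\,ds+\nu\cdot dB$, where
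$$\nu=\pm(\bar\sigma^{\top}D\varphi-Z),\qquad \mu=\pm\big(\mathcal L\varphi+F_V(s,X,Z)\big)\le-\varepsilon+K|\nu|.$$
For $\gamma=K^2/\varepsilon$ we have $\frac\gamma2|\nu|^2-\mu\ge\varepsilon-\frac{K^2}{2\gamma}=\frac\varepsilon2$. Since $e^{-\gamma R}\nu$ is square integrable on $[t,\theta]$, Itô's formula yields
$$0\ge Ee^{-\gamma R_\theta}-1=\gamma E\int_t^\theta e^{-\gamma R_s}\Big(\frac\gamma2|\nu_s|^2-\mu_s\Big)ds>0.$$
This contradiction proves (a). ∎

## 4. The trace lemma

Let $S\subset\mathbb R^N$ be closed and $w\in C(S)$. Call $(p,\Gamma)$ a *jet of $w$ at $a$* if there are smooth functions $\varphi_k$ on $\mathbb R^N$ and points $a^k\to a$ such that $w-\varphi_k$ attains its maximum over $S$ at $a^k$, and
$$(\nabla\varphi_k,\nabla^2\varphi_k)(a^k)\to(p,\Gamma).$$
For an $N\times d$ matrix $A$, write $\Delta_A\varphi=\frac12\operatorname{tr}(AA^{\top}\nabla^2\varphi)$. For a quadratic form $q$, let $q(A)$ be the sum of the values of $q$ on the columns of $A$. Thus $\Delta_Aq=q(A)$.

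**Lemma.** Let $w_1,w_2\in C(S)$, and let $q$ be a positive definite quadratic form. Suppose that $w_1(x)+w_2(y)-q(x-y)$ attains its maximum over $S\times S$ at $(a_1,a_2)$. Put $p_1=-p_2=\nabla q(a_1-a_2)$. Then, for any $N\times d$ matrices $A_1,A_2$ and any $\varepsilon>0$, there are jets $(p_i,\Gamma_i)$ of $w_i$ at $a_i$ such that
$$\sum_{i=1}^2\tfrac12\operatorname{tr}(A_iA_i^{\top}\Gamma_i)\le3q(A_1-A_2)+\varepsilon.$$

The idea is to zoom in at $a_i$ and apply the resolvent $(1-\Delta_{A_i})^{-1}$. At a touching point, the resolvent equation bounds the second-order term by an average. The two averages are compared by driving them with the same noise.

**Proof.** Fix $\delta>0$ and let $r>0$. The functions and points constructed below depend on $r$, but all bounds are uniform in $r$.

*Step 1: zoom in.* On the closed set $S_i=(S-a_i)/r$, define
$$U_i(x)=r^{-2}\big(w_i(a_i+rx)-w_i(a_i)-r\,p_i\cdot x\big).$$
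Then $U_i(0)=0$, and the hypothesis says that $U_1(x)+U_2(y)\le q(x-y)$. For $x\in\mathbb R^N$, set
$$g_i(x)=\sup_{x'\in S_i}\{U_i(x')-3q(x-x')\}.$$
Taking $x'=0$ gives $g_i\ge-3q$. Since $q(x'-y')\le3q(x'-x)+3q(x-y)+3q(y-y')$, we have
$$g_1(x)+g_2(y)\le3q(x-y).\tag{6}$$
As $g_1(0),g_2(0)\ge0$, it follows that $|g_i|\le3q$. Also $g_i+3q$ is convex, being a supremum of affine functions.

*Step 2: average.* Take, independently, a standard Gaussian vector $G$ in $\mathbb R^N$, a $d$-dimensional Brownian motion $W$, and an exponential time $\tau$ of mean one. Then $W_\tau$ has mean zero and identity covariance. Define
$$\psi_i(x)=Eg_i(x+\delta G),\qquad \phi_i(x)=E\psi_i(x+A_iW_\tau).$$
These functions have four properties.

**(i)** They are smooth, and $|\nabla^k\psi_i|+|\nabla^k\phi_i|\le C_{k,\delta}(1+|x|^2)$ for every $k\ge0$. To see this, differentiate the Gaussian density and use $|g_i|\le3q$.

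**(ii)** $\Delta_{A_i}\phi_i\ge-3q(A_i)$. Indeed, up to an additive constant, $\phi_i+3q$ is an average of translates of the convex function $g_i+3q$.

**(iii)** $U_i-\phi_i\le c\delta^2-\Delta_{A_i}\phi_i$ on $S_i$, where $c=3Eq(G)$. Indeed, averaging $U_i(x)\le g_i(x+\delta G)+3q(\delta G)$ gives $U_i\le\psi_i+c\delta^2$. By Itô's formula, $h(s)=E\psi_i(x+A_iW_s)$ has derivative $E\Delta_{A_i}\psi_i(x+A_iW_s)$. Integration by parts, justified by (i), then gives
$$\Delta_{A_i}\phi_i(x)=\int_0^\infty e^{-s}h'(s)\,ds=\phi_i(x)-\psi_i(x).$$

**(iv)** $\phi_1(0)+\phi_2(0)\le3q(A_1-A_2)$. This is the expectation of (6) at $x=\delta G+A_1W_\tau$ and $y=\delta G+A_2W_\tau$.

*Step 3: touch.* By (ii) and (iii), $U_i-\phi_i$ is bounded above. So $U_i-\phi_i-\delta|\cdot|^2$ attains its maximum over $S_i$ at some point $x_i$. This maximum is at least the value $-\phi_i(0)$ at the origin. By (iii),
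$$\Delta_{A_i}\phi_i(x_i)+\delta|x_i|^2\le\phi_i(0)+c\delta^2.\tag{7}$$
By (7), (i) and (ii), the points $x_i$ are bounded uniformly in $r$.

Define a smooth function $\varphi_i$ by
$$\varphi_i(a_i+rx)=r\,p_i\cdot x+r^2\big(\phi_i(x)+\delta|x|^2\big).$$
Then $w_i-\varphi_i$ attains its maximum over $S$ at $a_i+rx_i$. At this point, by (i), the gradient of $\varphi_i$ is $p_i+O(r)$, and its Hessian $\Gamma_i^r=\nabla^2\phi_i(x_i)+2\delta I$ is bounded uniformly in $r$. By (7) and (iv),
$$\sum_i\tfrac12\operatorname{tr}(A_iA_i^{\top}\Gamma_i^r)\le3q(A_1-A_2)+2c\delta^2+\delta\big(|A_1|^2+|A_2|^2\big).$$
Choose $\delta$ so that the last two terms sum to at most $\varepsilon$. Then let $r\to0$ along a sequence on which both Hessians converge. ∎

## 5. Proof of (b) and (c)

In case (b), let $u$ be a subsolution and $v$ a supersolution, and put $\rho=u-v$. In case (c), let $u$ and $v$ be two solutions, and put $\rho=|u-v|$. We must show that $\rho\le0$. Suppose instead that $\rho$ is positive somewhere.

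**Step 1: a weight.** Choose an integer $m\ge1$ such that $|u|+|v|=o(|x|^{2m})$ as $|x|\to\infty$, uniformly in $t$. For $M,\lambda>0$, let
$$\chi(t,x)=Me^{-\lambda t}(1+|x|^2)^m.$$
The coefficients $\bar b,\bar\sigma$ grow at most linearly, and $\bar X$ has bounded moments. Hence there is $C_0$, independent of $M$ and $\lambda$, such that on $Q$
$$\mathcal L\chi+K|\bar\sigma^{\top}D\chi|\le(C_0-\lambda)\chi,\qquad E\chi(t,\bar X_t)\le C_0\,\chi(t,x).\tag{8}$$
Fix $\lambda$ so that
$$\kappa:=\lambda-C_0>K(1+C_0).$$

The ratio $\rho/\chi$ tends to zero at infinity, so it attains a positive maximum. Choose $M$ so that this maximum equals $2$. In case (c), exchange $u$ and $v$ if necessary so that $u>v$ at a maximum point. In both cases, $u-v\le2\chi$ on $Q$, with equality somewhere.

Replacing $v(t,x')$ by $u(t,x')$ in the $y'$ argument of $f$ increases $f$ by at most $K\rho^+(t,x')\le2K\chi(t,x')$. In case (b), this is the only use of monotonicity. With (8), it gives
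$$F_u(t,x,z)-F_v(t,y,z')\le K\big(|x-y|+|z-z'|+|u(t,x)-v(t,y)|\big)+2KC_0\,\chi(t,x).\tag{9}$$

Put $w_1=u-\chi$ and $w_2=-v-\chi$. For smooth $\varphi$, test $u$ with $\varphi+\chi$ and test $v$ with $-\varphi-\chi$. By (8), at points with $t<T$,
$$
\begin{aligned}
\mathcal L\varphi+F_u(\cdot,\bar\sigma^{\top}D\varphi)&\ge\kappa\chi&&\text{at a maximum of }w_1-\varphi,\\
\mathcal L\varphi-F_v(\cdot,-\bar\sigma^{\top}D\varphi)&\ge\kappa\chi&&\text{at a maximum of }w_2-\varphi.
\end{aligned}\tag{10}
$$
By continuity, these inequalities also hold for jets at such points, with $S=Q\subset\mathbb R^{1+n}$.

**Step 2: doubling.** Both $w_i$ are bounded above and tend to $-\infty$ at infinity. So the set
$$\Sigma=\{(a_1,a_2)\in Q\times Q:\ w_1(a_1)+w_2(a_2)\ge0\}$$
is compact. By Step 1, it meets the diagonal. It contains no diagonal point with time $T$, because $u(T,\cdot)\le v(T,\cdot)$.

For $\beta\ge\alpha>0$, let $q(t,x)=\beta t^2+\alpha|x|^2$. The function $w_1(a_1)+w_2(a_2)-q(a_1-a_2)$ attains a nonnegative maximum over $Q\times Q$ at a point of $\Sigma$. Write this point as $a_1=(t,x)$, $a_2=(s,y)$. Then
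$$\beta|t-s|^2+\alpha|x-y|^2\le w_1(a_1)+w_2(a_2)\le C,\tag{11}$$
with $C$ independent of $\alpha$ and $\beta$. The compact set $\Sigma\cap\{t=T\text{ or }s=T\}$ is disjoint from the diagonal. So (11) forces $t,s<T$ for all large $\alpha$ and all $\beta\ge\alpha$.

Apply the lemma, with $A_i$ equal to $\bar\sigma(a_i)$ preceded by a zero row for the time variable. Here
$$p_1=-p_2=\big(2\beta(t-s),\,p\big),\qquad p=2\alpha(x-y).$$
Add the two inequalities (10) for the resulting jets. The time derivatives cancel, and letting $\varepsilon\to0$ gives
$$
\begin{aligned}
\kappa\big(\chi(a_1)+\chi(a_2)\big)\le{}&\big(\bar b(a_1)-\bar b(a_2)\big)\cdot p+3\alpha|\bar\sigma(a_1)-\bar\sigma(a_2)|^2\\
&+F_u\big(a_1,\bar\sigma(a_1)^{\top}p\big)-F_v\big(a_2,\bar\sigma(a_2)^{\top}p\big).
\end{aligned}\tag{12}
$$

**Step 3: limits.** Fix a large $\alpha$, and let $\beta\to\infty$ along a sequence on which $(a_1,a_2)$ converges in $\Sigma$. By (11), the limit has the form $((t,x),(t,y))$ and satisfies
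$$\alpha|x-y|^2\le w_1(t,x)+w_2(t,y).\tag{13}$$
By continuity, it also satisfies (12). The Lipschitz bounds for $\bar b,\bar\sigma$ and (9) now give
$$
\begin{aligned}
\kappa\big(\chi(t,x)+\chi(t,y)\big)\le{}&(2K+5K^2)\,\alpha|x-y|^2+K|x-y|\\
&+K|u(t,x)-v(t,y)|+2KC_0\,\chi(t,x).
\end{aligned}\tag{14}
$$

Finally, let $\alpha\to\infty$ along a sequence on which these points converge in $\Sigma$. By (13), $(t,x)$ and $(t,y)$ have the same limit $a$. The right side of (13) is nonnegative and tends to $(w_1+w_2)(a)\le0$. Therefore $\alpha|x-y|^2\to0$ and $(u-v)(a)=2\chi(a)$. In the limit, (14) becomes
$$2\kappa\,\chi(a)\le2K(1+C_0)\,\chi(a).$$
Since $\chi(a)>0$, this contradicts the choice of $\kappa$. This proves (b) and, together with (a), proves (c). ∎
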